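# Spectrum of the Fokker–Planck operator for weak random flows with general correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complex eigenvalue distribution of the lattice Fokker–Planck operator for diffusion in a static Gaussian flow, in any dimension $d\ge2$, in the limit of infinite volume followed by weak disorder. The flow may be anisotropic and spatially correlated. The distribution is the second derivative of the optimal energy of a planar spin model on the surface of constant decay rate. For isotropic white flow this proves the lattice form of the uniform wedge that Chalker and Wang obtained in the self-consistent Born approximation. For other flows the distribution is in general not uniform, and the potential part of the flow narrows it. The mean modulus of the imaginary parts depends only on the incompressible part.

## I. Introduction

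This paper concerns the eigenvalues of the operator that governs a diffusing particle carried by a static random flow. We have two aims. One is to find their distribution when the flow is weak but neither isotropic nor uncorrelated. The other is to prove the answer, for an infinite system.

Chalker and Wang [1,2] embedded this operator in a Hermitian one of twice the size (see also [3]) and applied the self-consistent Born approximation (SCBA). For isotropic white flow they found that the eigenvalues fill a wedge $|\mathrm{Im}\,\lambda|<\mathrm{const}\,|\mathrm{Re}\,\lambda|^{d/2}$. Their density is constant in the imaginary direction and independent of the potential part of the flow. They supported the approximation by estimating the first neglected diagram and by numerical diagonalisation. Later work has treated rare states beyond mean-field boundaries [4], and has put the SCBA boundary of the two-dimensional lattice model in closed form [5]. We know of no published proof of the wedge, and of no formula for more general flows.

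The obstacle to a proof is familiar from random matrix theory. The embedding needs a regulator, and very small singular values may change the logarithm of the determinant when the regulator is removed. Transfer matrices avoid this problem in one dimension [6]. Han [7] and Han and Song [8] recently overcame it for matrices in which the number of random entries per row diverges. Here that number is fixed. Moreover, the wedge is only as wide as the disorder variance, so the logarithm is needed to this higher precision.

We obtain a variational formula for the distribution, of which the Chalker–Wang law is a special case. Dyson equations with non-constant kernels and variational potentials are known for mean-field ensembles; see [8,9] and their references. Our control of the SCBA adapts the method of Black, Drogin and Hernández for the Anderson model [10]. To remove the regulator we combine Gurvits's argument for stable polynomials [11], fractional moments [12], and an optimality criterion from discrete convex analysis [13]. Gurvits's inequality, and the comparison of a rare event with a concentration bound, are also used in [8].

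Section II defines the model and states the result. Section III proves it from two estimates, which are established in the appendices. Section IV derives its consequences and compares them with [2].

## II. Principles of the calculation

Take a periodic cubic lattice of side $L$ with $N=L^d$ sites. Each link $l=(r,r+\hat\mu)$ carries a velocity $u_l$. Set $(\nabla n)_l=n_{r+\hat\mu}-n_r$ and $(Bn)_l=\frac12(n_{r+\hat\mu}+n_r)$. With unit diffusivity, the centred discretisation of [2] is
$$\mathcal L=-\nabla^T\nabla+\nabla^TuB. \tag{1}$$
Let $\Pi$ be the orthogonal projection onto gradient fields. The flow is
$$u=\sigma\,[(1-\Pi)\xi_1+\Pi\xi_2]. \tag{2}$$
Here $\xi_1,\xi_2$ are independent, centred, stationary Gaussian fields with covariances of finite range. Placing links at their midpoints, we assume that the $d\times d$ spectral matrices $\Gamma_1(k),\Gamma_2(k)$ are real and positive definite. Reality means that the law is invariant under inversion. Brackets $\langle\cdot\rangle$ denote the ensemble average.

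Write $\epsilon_\mu=4\sin^2(p_\mu/2)$, $\beta_\mu=\cos^2(p_\mu/2)$, $\epsilon=\sum_\mu\epsilon_\mu$ and $\int_p=\int d^dp/(2\pi)^d$. The shell $S_E=\{\epsilon(p)=E\}$ carries the measure $d\nu=\delta(\epsilon-E)\,d^dp/(2\pi)^d$, of total mass $\nu_E$. With $v^\pm_\mu=\sin\frac12(p_\mu\pm q_\mu)$, define symmetric non-negative kernels on the shell by
$$w_1(p,q)=v^+\!\cdot\Gamma_1(p-q)\,v^+,\qquad w_2(p,q)=v^-\!\cdot\Gamma_2(p-q)\,v^-. \tag{3}$$
For a real function $\theta$ on $S_E$, let
$$\mathcal F_y[\theta]=y\int\sin\theta_p\,d\nu+\frac\pi2\iint\big[w_1\cos(\theta_p+\theta_q)+w_2\cos(\theta_p-\theta_q)\big]d\nu\,d\nu. \tag{4}$$
The function $U_E(y)=\sup_\theta\mathcal F_y[\theta]$ is even and convex, with slopes tending to $\pm\nu_E$. Hence $\rho_E=\frac12U_E''$ is a measure of mass $\nu_E$.

**Theorem.** *Let $d\ge2$ and let $\lambda_j$ be the eigenvalues of $\mathcal L$. For every bounded continuous $f$,*
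$$\lim_{\sigma\to0}\limsup_{L\to\infty}\Big\langle\Big|\frac1N\sum_jf\Big(-\mathrm{Re}\,\lambda_j,\frac{\mathrm{Im}\,\lambda_j}{\sigma^2}\Big)-\int_0^{4d}\!dE\int f(E,y)\,\rho_E(dy)\Big|\Big\rangle=0. \tag{5}$$

We use the following conventions. The spectral variable is $\omega=-E+i\sigma^2y$. The energy $E$ lies in a fixed compact subset of $(0,4d)\setminus2\mathbb Z$, and $y\ne0$ is bounded. We take $\sigma$ small and then $L$ large, and omit errors from Riemann sums that vanish as $L\to\infty$. We write $X\prec Y$ if $\langle|X|^n\rangle\le C_{n,\delta}(\sigma^{-\delta}Y)^n$ for all $n,\delta>0$. Set
$$\eta=\sigma^{2+\kappa},\qquad \eta_1=\sigma^{2-\kappa},\qquad Q(p)=(|\epsilon(p)-E|+\eta_1)^{-1/2}.$$
Appendix A supplies an exponent $0<b\le1/10$, and $\kappa>0$ is then fixed small compared with $b$. In $\sigma^{-C\kappa}$, the constant $C$ is independent of $\kappa$.

Since $u$ and $-u$ have the same law, we may study $A=\omega+\nabla^T\nabla+V$ with $V=\nabla^TuB$. Give each link direction a weight $\psi_\mu\in[-\psi_0,\psi_0]$, and put $\mathcal B=e^{\psi/2}B\oplus e^{-\psi/2}\nabla$. Our regularised operator is
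$$\mathcal M=\begin{pmatrix}0&A^\dagger\\A&0\end{pmatrix}-i\eta\,\mathcal B^T\mathcal B=\mathcal M^0+\mathcal V,\qquad \mathcal V=\mathcal B^T\begin{pmatrix}0&u\\u&0\end{pmatrix}\mathcal B. \tag{6}$$
A null vector of $\mathcal M$ would be annihilated by $\mathcal B$, and hence by $\mathcal M^0$, whose symbol is invertible. So $G=\mathcal M^{-1}$ exists, and taking imaginary parts gives $\|\mathcal BG\mathcal B^T\|\le1/\eta$. With $X=e^{\psi/2}BA^{-1}\nabla^Te^{-\psi/2}$,
$$|\det\mathcal M|=|\det A|^2\det(1+\eta^2X^\dagger X). \tag{7}$$

Conjugation by $\tau_z=\mathrm{diag}(1,-1)$ maps $G$ to $-G^\dagger$. The average $\bar G=\langle G\rangle$ therefore has symbol $\begin{pmatrix}ig_1&g\\g^*&ig_2\end{pmatrix}$, with $g_j\ge0$. Define
$$\bar\Delta_\mu=\frac1N\frac{\partial\langle\log|\det\mathcal M|\rangle}{\partial\psi_\mu}=\eta\int_p\big(e^{\psi_\mu}\beta_\mu g_1-e^{-\psi_\mu}\epsilon_\mu g_2\big). \tag{8}$$
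A common shift of the $\psi_\mu$ leaves (7) unchanged, so $\sum_\mu\bar\Delta_\mu=0$.

The two estimates we need are as follows.

**Proposition 1.** *Each entry of $G-\bar G$ is $\prec\sigma^b$. With $\Sigma=\langle\mathcal V\bar G\mathcal V\rangle$,*
$$\|\bar G(p)\|\le\sigma^{-C\kappa}Q^2,\qquad \bar G(p)=[\mathcal M^0(p)-\Sigma(p)]^{-1}+O(\sigma^{b/3}Q^2). \tag{9}$$

**Proposition 2.** *If $\bar\Delta_\mu=0$ for all $\mu$, then*
$$0\le N^{-1}\big\langle\log|\det\mathcal M|-\log|\det A|^2\big\rangle\le C\eta\log(1/\sigma). \tag{10}$$

The right side of (10) is much smaller than $\sigma^2$, which is the precision required.

## III. Solution on the energy shell

### Reduction to the shell

Let $\Gamma=(1-\Pi)\Gamma_1(1-\Pi)+\Pi\Gamma_2\Pi$, where $\Pi(p-q)$ projects on $v^-$. The plane-wave elements of $V$ are $V_{pq}=-i(v^++v^-)\cdot\hat u(p-q)$. Thus $N\langle|V_{pq}|^2\rangle=\sigma^2W$ and $N\langle V_{pq}V_{qp}\rangle=\sigma^2T$, where
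$$W=(v^++v^-)\cdot\Gamma(v^++v^-),\qquad T=v^-\!\cdot\Gamma v^--v^+\!\cdot\Gamma v^+ .$$
Because $4v^+\cdot v^-=\epsilon(p)-\epsilon(q)$, on the shell we have $W=w_1+w_2$ and $T=w_2-w_1$. There $W\ge c>0$, since
$$(v_\mu^+)^2+(v_\mu^-)^2=1-\cos p_\mu\cos q_\mu\ge\tfrac12\sin^2p_\mu$$
and $E$ is not a critical value of $\epsilon$.

The inverse in (9) is
$$\frac1{|z|^2+\sigma^4t_1t_2}\begin{pmatrix}i\sigma^2t_2&z^*\\z&i\sigma^2t_1\end{pmatrix}, \tag{11}$$
with
$$t_1=\sigma^\kappa\sum_\mu e^{\psi_\mu}\beta_\mu+\int_qW(q,p)g_2(q),\qquad t_2=\sigma^\kappa\sum_\mu e^{-\psi_\mu}\epsilon_\mu+\int_qW(p,q)g_1(q),$$
$$z=\epsilon(p)-E+i\sigma^2y-\sigma^2\int_qT(p,q)g(q).$$
For $p\in S_E$, put
$$\tilde y=\sigma^{-2}\,\mathrm{Im}\,z,\quad h=(\tilde y^2+t_1t_2)^{1/2},\quad a_1=\frac{t_2}h,\quad a_2=\frac{t_1}h,\quad m=\frac{\tilde y}h .$$
Then $a_1a_2+m^2=1$.

The kernels $W,T$ are bounded and have gradients $O(1/|p-q|)$. Hence
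$$|W(p,q)-W(p',q)|\le C|p-p'|^{1/2}\big(|p-q|^{-1/2}+|p'-q|^{-1/2}\big),$$
and likewise in $q$ and for $T$. For $d\ge2$ we have $\int_qQ^2|p-q|^{-1/2}\le C\log(1/\sigma)$. By (9), $\Sigma/\sigma^2$ is therefore bounded and Hölder continuous of order $\frac12$, with constants $\sigma^{-C\kappa}$.

Now integrate $g_j$ or $\mathrm{Im}\,g$ against a function $\phi$ that is either smooth or one of these kernels. The error term in (9) contributes $O(\sigma^{b/4})$. In (11), the region $|\epsilon-E|>\sigma$ contributes $O(\sigma^{1-C\kappa})$. In the remaining region, freeze $\Sigma$ and $\phi$ at the nearest point of the shell. Since $t_j\ge c\sigma^\kappa$ there, this costs $O(\sigma^{1/2-C\kappa})$. The integral across the shell is then Lorentzian, and
$$\int_q\phi\,g_j=\pi\!\int\!\phi\,a_j\,d\nu+O(\sigma^{b/4}),\qquad -\int_q\phi\,\mathrm{Im}\,g=\pi\!\int\!\phi\,m\,d\nu+O(\sigma^{b/4}). \tag{12}$$

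Regard $W,T$ as integral operators on $L^2(S_E,\nu)$, with inner product $(\cdot,\cdot)$. Set $\mathcal A=h-\pi W$ and $\mathcal T=h-\pi T$. Up to errors $O(\sigma^{b/4})$, we obtain
$$\mathcal Aa_1=\sigma^\kappa\sum_\mu e^{-\psi_\mu}\epsilon_\mu,\qquad\mathcal Aa_2=\sigma^\kappa\sum_\mu e^{\psi_\mu}\beta_\mu,\qquad\mathcal Tm=y. \tag{13}$$
In particular, $\mathcal Aa_1$ and $\mathcal Aa_2$ are positive and of order $\sigma^\kappa$.

Let $k_j=\int a_j\,d\nu$. The identity $\sum_\mu\bar\Delta_\mu=0$ and (12) give $k_1\le C(k_2+\sigma^{b/4})$, and conversely. As $c\le W\le C$, both $t_1$ and $t_2$ are comparable to $\sigma^\kappa+k_1$. So $a_1/a_2$ is bounded above and below. Since $a_1a_2\le1$, it follows that
$$a_j\le C,\qquad \int_pg_j\le C,\qquad|\bar\Delta_\mu|\le C\eta. \tag{14}$$

### Choice of the weights

We show that the hypothesis of Proposition 2 can be met. In this subsection only, $c$ and $C$ are independent of $\psi_0$, while $o(1)$ may depend on it.

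We have $ck_1\le t_2\le Ck_1+o(1)$, and similarly for $t_1$ and $k_2$. Thus
$$k_1=\int\frac{t_2}{h}\,d\nu\le\frac{Ck_1+o(1)}{\sqrt{k_1k_2}} .$$
With (14), this gives $k_1k_2\le C$. Hence $h\le C$ and $a_j\ge ck_j$. Also $k_j\gg\sigma^{b/4}$, because $t_j$ is at least of order $\sigma^\kappa$. By (12), for every $\mu$, the integral $\int_p\beta_\mu g_1$ is comparable to $k_1$ and $\int_p\epsilon_\mu g_2$ is comparable to $k_2$.

Minimise $\langle\log|\det\mathcal M|\rangle$ over the cube $|\psi_\mu|\le\psi_0$. If the gradient does not vanish, then $\bar\Delta_\mu<0<\bar\Delta_{\mu'}$ for some pair of directions. Minimality forces $\psi_\mu=\psi_0$ and $\psi_{\mu'}=-\psi_0$. Then (8) gives both $e^{2\psi_0}k_1\le Ck_2$ and $e^{2\psi_0}k_2\le Ck_1$, which is impossible for large $\psi_0$. We fix such a $\psi_0$.

Proposition 2 applies at the minimiser. By the last bound in (14), inequality (10) then also holds at $\psi=0$.

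### The variational principle

**Lemma 1.** *Let $h$ be any bounded real function with $\mathcal A=h-\pi W\ge0$, and let $\mathcal T=h-\pi T$. Let $|m|\le1$ and $\alpha=\sqrt{1-m^2}$. If $(\alpha,\mathcal A\alpha)\le\delta$ and $|\mathcal Tm-y|\le\delta$, then $\mathcal F_y[\arcsin m]\ge U_E(y)-C\delta$.*

*Proof.* Since $|T|\le W$, we have $(f,\mathcal Tf)\ge(|f|,\mathcal A|f|)\ge0$. For any $\theta$, write $s=\sin\theta$. Then
$$\mathcal F_y[\theta]=\tfrac12\!\int\! h\,d\nu+(y,s)-\tfrac12(\cos\theta,\mathcal A\cos\theta)-\tfrac12(s,\mathcal Ts).$$
Completing the square and dropping two non-positive terms gives
$$\mathcal F_y[\theta]-\mathcal F_y[\arcsin m]\le(y-\mathcal Tm,\,s-m)+\tfrac12(\alpha,\mathcal A\alpha)\le C\delta.\qquad\square$$

To apply the lemma to (13), we use the identity
$$(a_1f,\mathcal Aa_1f)=\frac\pi2\iint W\,a_1(p)a_1(q)(f_p-f_q)^2\,d\nu\,d\nu+\int f^2a_1\,(\mathcal Aa_1)\,d\nu .$$
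It shows that $\mathcal A\ge0$. Taking $f=a_2/a_1$ and then $f=\sqrt{a_2/a_1}$, both bounded above and below, it also gives
$$(\alpha,\mathcal A\alpha)\le C(a_2,\mathcal Aa_2)=O(\sigma^\kappa).$$
So $\arcsin m$ maximises $\mathcal F_y$ up to $o(1)$. For every $y'$, therefore,
$$U_E(y')\ge U_E(y)+(y'-y)\int m\,d\nu-o(1).$$
Thus $\int m\,d\nu\to U_E'(y)$ wherever the convex function $U_E$ is differentiable.

### Proof of the theorem

Take $f$ smooth, with compact support avoiding $E\in2\mathbb Z$ and lying within $0<E<4d$. By Green's formula, the eigenvalue sum in (5) has the law of
$$\frac1{2\pi N}\iint\log|\det A|\,\big(\sigma^{-2}f_{yy}+\sigma^2f_{EE}\big)\,dE\,dy .$$
By (7) and (10), we may replace $N^{-1}\log|\det A|$ by $(2N)^{-1}\log|\det\mathcal M|$ at $\psi=0$. The mean absolute error is $O(\sigma^\kappa\log(1/\sigma))$.

Since $|\partial\log|\det\mathcal M|/\partial u_l|\le2/\eta$, the new quantity concentrates about its mean as $L\to\infty$. That mean is $O(\log(1/\sigma))$, because the averaged normalised traces of $|\mathcal M|$ and $|G|$ are polynomially bounded by (A2). So the $f_{EE}$ term vanishes in the limit. Finally, by (12),
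$$\frac1{2N\sigma^2}\,\partial_y\langle\log|\det\mathcal M|\rangle=-\int_p\mathrm{Im}\,g=\pi\int m\,d\nu+o(1).$$
Integration by parts and dominated convergence give the limit $-\frac12\iint f_yU_E'\,dE\,dy$, as claimed.

The limit measure has mass $\int\nu_E\,dE=1$ and gives no weight to $E\in2\mathbb Z$. The result therefore extends to all bounded continuous $f$. $\square$

## IV. Comparison with the Chalker–Wang law

Let $r(p)=\int w_1(p,q)\,d\nu(q)$, which measures the scattering of mode $p$ by the incompressible flow. Let $\bar r$ be its average over the shell. Double integrals below are with respect to $d\nu\,d\nu$.

**The edge.** The smallest interval supporting $\rho_E$ is $[-y_B,y_B]$, where
$$y_B=\frac\pi2\sup_{\int f^2d\nu=1}\iint\big[w_1(f_p+f_q)^2-w_2(f_p-f_q)^2\big]. \tag{15}$$
To see this, take $m=1$ and $h=y+\pi T1$. Then $\mathcal Tm=y$, and $\mathcal A\ge0$ exactly when $y\ge y_B$. In that range Lemma 1 gives
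$$U_E(y)=\nu_Ey+\frac\pi2\iint T.$$
For $0\le y<y_B$, choose a bounded $f$ with $(f,\mathcal Af)<0$. The trial function $\theta=\pi/2-tf$ exceeds this linear expression by $-\frac12t^2(f,\mathcal Af)+O(t^4)$. So $\rho_E$ has mass beyond $y$.

**A sum rule.** Comparing at large $y$ gives $U_E(y)=\int|y-y'|\,\rho_E(dy')+\frac\pi2\iint T$. At $y=0$ the maximiser is $\theta=0$, so $U_E(0)=\frac\pi2\iint W$. Therefore
$$\int|y|\,\rho_E(dy)=\pi\nu_E\bar r, \tag{16}$$
whatever the potential part of the flow.

**Constant $r$.** Apply Lemma 1 with $h=\pi W1$ and $m=y/(2\pi r)$. It shows that $\rho_E$ is uniform on $|y|<2\pi r$, again for any $\Gamma_2$.

Isotropic white flow, $\Gamma_j=\gamma_j\mathbb 1$, is of this kind. The shell average of $\cos q_\mu$ is $1-E/2d$, so $r=\frac12\gamma_1\nu_EE(1-E/4d)$. In unscaled variables, the boundary and the density per site are
$$|\mathrm{Im}\,\lambda|=\pi\sigma^2\gamma_1\nu_E\,E\Big(1-\frac E{4d}\Big),\qquad\rho=\frac1{2\pi\sigma^2\gamma_1E(1-E/4d)}. \tag{17}$$
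Let $\Gamma_{\rm CW}=\sigma^2\gamma_1/(2\pi)^d$ be the incompressible strength in the normalisation of [2]. As $E\to0$, these expressions become $\frac\pi2|S^{d-1}|\Gamma_{\rm CW}E^{d/2}$ and $[(2\pi)^{d+1}\Gamma_{\rm CW}E]^{-1}$. These are the Chalker–Wang formulae.

**Non-constant $r$.** Inserting $f\propto1+t(r-\bar r)$ with small $t>0$ in (15) gives $y_B>2\pi\bar r$. By (16), a uniform distribution would have $y_B=2\pi\bar r$. So the distribution is *not* uniform.

Now multiply $\Gamma_2$ by $s>0$. By (15), $y_B(s)$ is convex and non-increasing. It tends to $2\pi\bar r$ as $s\to\infty$, because $w_2\ge c|v^-|^2$ gives the form $\iint w_2(f_p-f_q)^2$ a spectral gap above the constants. Since $y_B(s)$ never equals this limit, it is strictly decreasing. Thus *potential flow narrows the spectrum*.

For example, if $\Gamma_1=\mathrm{diag}(\gamma^{(1)},\dots,\gamma^{(d)})$, then
$$r(p)=\frac{\nu_E}2\sum_\mu\gamma^{(\mu)}\Big[1-\Big(1-\frac E{2d}\Big)\cos p_\mu\Big].$$
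For $E\ne2d$, this is constant only when all the $\gamma^{(\mu)}$ are equal.

The exponent of the wedge survives in every case. Indeed $2\pi\bar r\le y_B\le2\pi\max r$, and both bounds are of order $E^{d/2}$ as $E\to0$.

## V. Summary

We have proved that, at weak disorder, the eigenvalue distribution of the lattice Fokker–Planck operator is given by the variational problem (4). The uniform wedge of Chalker and Wang holds precisely when all modes on a shell scatter equally from the incompressible flow.

The proof requires a lattice, and requires both parts of the flow to be present. It takes $\sigma\to0$ before $E\to0$. It says nothing about vanishing fractions of the eigenvalues, such as tail states, or about the time dependence discussed in [2].

## Appendix A: Corrections to the SCBA

We prove Proposition 1. A basis vector $\delta_s$ is labelled by a site and a block. Write $\|H\|_{(n)}=\langle N^{-1}\mathrm{Tr}|H|^n\rangle^{1/n}$ and $\mathcal V=\sum_lu_l\mathcal V_l$.

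**1. The free resolvent.** The shell is a compact analytic hypersurface. It is connected, since its image under $p\mapsto(\cos p_\mu)$ is convex and each reflection $p_\mu\to-p_\mu$ has a fixed point on it. By cubic symmetry its normal is not constant, so no open piece is flat. It is therefore of finite type. The Fourier coefficients of $\nu$ are then $O(|n|^{-\alpha})$ for some $0<\alpha\le1$, locally uniformly in $E$ [14, Ch. VIII].

Integrating over energy, the kernel of $Q^2$ is at most $C\log(1/\sigma)(1+|n|)^{-\alpha}$. Split it at $|n|=\eta_1^{-1/(2d)}$. Bound the near part by Young's inequality. Bound the far part, as in Tomas's argument, by interpolating its $\ell^1\to\ell^\infty$ and $\ell^2\to\ell^2$ norms. With $b=\alpha/(5d)$, this gives
$$\|Q\|_{2\to4}^2=\|Q^2\|_{4/3\to4}\le C\eta_1^{-1/2+b}. \tag{A1}$$

**2. Factorisation.** Let $G_1$ and $G_1^0$ be the Green functions at regulator $\eta_1$, with and without disorder. Then $G_1^0=QYQ$ with $\|Y\|\le C$.

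The non-commutative Khintchine inequality [15] states that $\|\sum_l\zeta_lH_l\|_{(n)}\le C_n\|\sum_lH_l^2\|^{1/2}$ for Hermitian $H_l$ and independent standard Gaussians $\zeta_l$. By Jensen's inequality it applies, with a factor $C\sigma$, to covariances at most $C\sigma^2$. Since $\|\sum_l\mathcal V_lQ^2\mathcal V_l\|\le C\int_pQ^2\le C\log(1/\sigma)$, we obtain
$$\|Q\mathcal VQ\|_{(n)}\le C_n\sigma^{\kappa/3}.$$

Expand
$$G_1=\sum_{j<2k}G_1^0(-\mathcal VG_1^0)^j+(G_1^0\mathcal V)^kG_1(\mathcal VG_1^0)^k .$$
In the remainder use $\|\mathcal VG_1\mathcal V\|_{(n)}\le C_n\sigma^2/\eta_1$, and choose $k$ large in terms of $\kappa$. Hölder's inequality gives $G_1=QZ_1Q$ with $\|Z_1-Y\|_{(n)}\le C_n\sigma^{\kappa/3}$.

Next, with $t=i(\eta-\eta_1)$,
$$G=G_1+tG_1\mathcal B^T\mathcal BG_1+t^2G_1\mathcal B^T(\mathcal BG\mathcal B^T)\mathcal BG_1 .$$
Because $\|Q\|^2\le1/\eta_1$, this yields
$$G=QZQ,\qquad\|Z\|_{(n)}\le C_n\eta_1/\eta=C_n\sigma^{-2\kappa}. \tag{A2}$$

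For any translation-covariant $H$, Jensen's inequality and stationarity give
$$\langle\|HQ\delta_s\|^{2n}\rangle\le\|Q\delta_s\|^{2n-2}\,\|Q\|^2\,\|H\|_{(2n)}^{2n}.$$
Here $\|Q\delta_s\|^2\le C\log(1/\sigma)$, and the single factor $\|Q\|^2$ is harmless for large $n$. Therefore
$$\|G\delta_s\|_4^2\prec\sigma^{-4\kappa}\eta_1^{-1/2+b},\qquad\|G\delta_s\|_2\prec\sigma^{-2},\qquad\|(G_1-G_1^0)\delta_s\|_2^2\prec\frac{\sigma^{2\kappa/3}}{\eta_1}. \tag{A3}$$
The same bounds hold for the adjoints.

**3. Fluctuations.** The Gaussian Poincaré inequality [16] bounds the $L^n$ norm of $f-\langle f\rangle$ by $C_n\sigma$ times that of the gradient of $f$. Since $\partial G/\partial u_l=-G\mathcal V_lG$, the gradient of $G_{ss'}$ has length at most $C\|G^\dagger\delta_s\|_4\|G\delta_{s'}\|_4$. By (A3), $G_{ss'}-\bar G_{ss'}\prec\sigma^b$.

**4. The Dyson equation.** Let $\mathcal S(H)=\sum_{l,l'}\langle u_lu_{l'}\rangle\mathcal V_lH\mathcal V_{l'}$. Gaussian integration by parts gives
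$$(\mathcal M^0-\Sigma)\bar G=1+\mathcal R,\qquad\mathcal R=\langle\mathcal S(G-\bar G)\,G\rangle .$$

The kernel of $\Pi$ consists of second differences of the lattice Green function, and is $O((1+|l-l'|)^{-d})$. The covariance of $u/\sigma$ thus lies in $\ell^a$ for every $a>1$, uniformly in $L$. Interpolate between step 3 and the $\ell^2$ bound in (A3), and apply Hölder's inequality with $a$ close to one. For $s,s'$ at ends of $l,l'$, this gives
$$\sum_l|\langle u_lu_{l'}\rangle|\,\langle|G_{ss'}-\bar G_{ss'}|^2\rangle^{1/2}\le C\sigma^{2+b/2}.$$

For a normalised plane wave, $\langle\|\mathcal BG|p\rangle\|^2\rangle\le C/\eta^2$. Near the shell, this holds because $|p\rangle$ is the image under $\mathcal B^T$ of a bounded vector. Elsewhere it follows from $G=G^0-G\mathcal VG^0$, where $G^0(p)=\mathcal M^0(p)^{-1}$ is bounded. Cauchy–Schwarz now gives $\|\mathcal R(p)\|\le C\sigma^{b/2-\kappa}$.

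Finally, (A2) and Hölder's inequality give $\int_p\|\bar G\|\le\sigma^{-C\kappa}$, so $\|\Sigma\|\le\sigma^{2-C\kappa}$. Near the shell, $t_j\ge c\sigma^\kappa$. The matrix (11) therefore has norm at most $\sigma^{-C\kappa}Q^2$, and (9) follows. $\square$

## Appendix B: Removal of the regulator

We prove Proposition 2. Its first inequality follows from (7).

Each link velocity perturbs $A$ by rank one. So $P(u)=\det A$ is affine in each $u_l$, and $\partial_IP=P\det X_{II}$ for any set $I$ of links. Put $\vartheta=\sigma^7$ and
$$\Phi(u)=\log\sum_I\vartheta^{2|I|}|\partial_IP|^2 .$$
Cauchy–Schwarz gives $|\partial\Phi/\partial u_l|\le1/\vartheta$. We compare both determinants with $\Phi$.

**1. Principal minors are not large.** Given the other velocities, $u_l$ is Gaussian with variance at least $c\sigma^2$. For $l\in I$, write
$$\frac{\partial_IP}{P}=\frac{\partial_lP}{P}\cdot\frac{\partial_IP}{\partial_lP}.$$
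The first factor has the form $1/(u_l+\text{const})$, and the second does not involve $u_l$. Induction gives $\langle|\partial_IP/P|^{1/2}\rangle\le(C\sigma^{-1/2})^{|I|}$. Using $\sum x_I^4\le(\sum x_I)^4$ and Jensen's inequality,
$$\langle\Phi-\log|P|^2\rangle\le4dN\log\big(1+C\sqrt{\vartheta/\sigma}\big)\le C\sigma^3N. \tag{B1}$$

**2. Principal minors control all minors, up to a gauge.** For a real function $\varphi$ on the links, define
$$F_\tau(\varphi)=\log\sum_{|I|=|J|}\tau^{2|I|}|\det X_{IJ}|^2e^{\varphi(I)-\varphi(J)},\qquad\varphi(I)=\sum_{l\in I}\varphi_l .$$
By (7), $F_\eta(0)=\log|\det\mathcal M|-\log|P|^2$. We claim that for $\tau^2=\delta\vartheta^2$,
$$\inf_\varphi F_\tau(\varphi)\le dN\delta+\Phi-\log|P|^2. \tag{B2}$$

For diagonal $x,x'$, consider $q=\det(x'+X^\dagger xX)$. It is affine in each variable and has non-negative coefficients. It is also stable, meaning that it does not vanish when all variables lie in the upper half-plane. Real specialisation and non-negative directional derivatives preserve stability, or give zero [17]. Setting $x'=e^\varphi$ and $x=\tau^2e^\varphi$, and dividing by $\prod_lx'_l$, gives $e^{F_\tau(\varphi)}$.

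Fix positive values of the variables on all links but one, and write $q=q_0+q_1x+q_2x'+q_3xx'$. Stability implies $q_0q_3\le q_1q_2$. Optimising over that link's $\varphi$ gives
$$\inf\frac q{x'}=q_2+\tau^2q_1+2\tau\sqrt{q_0q_3}\le(\sqrt{q_2}+\tau\sqrt{q_1})^2\le(1+\delta)(q_2+\vartheta^2q_1).$$
The polynomial $q_2+\vartheta^2q_1$ is again stable, and it retains just the terms in which the link belongs to both or neither of $I,J$. Eliminating the links in turn proves (B2).

**3. A criterion for the gauge to be harmless.** Let $K$ be the orthogonal projection onto the graph $\{(\eta Xv,v)\}$. Its diagonal blocks satisfy
$$K^{11}=-i\eta(\mathcal BG\mathcal B^T)^{11},\qquad1-K^{22}=-i\eta(\mathcal BG\mathcal B^T)^{22}.$$
Put $\Delta_l=K^{11}_{ll}+K^{22}_{ll}-1$, whose mean is $\bar\Delta_\mu=0$. Let $f$ be the indicator of a set of links, acting on both blocks, and define
$$\mathcal E_\eta(f)=\|(1-K)fK\|_{\rm HS}^2\ge\tfrac12\sum_{l,l'}|K^{11}_{ll'}|^2(f_l-f_{l'})^2 .$$
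Suppose that
$$\Big|\sum_l\Delta_lf_l\Big|\le\tfrac16\,\mathcal E_\eta(f)\quad\text{for every indicator }f. \tag{B3}$$
We show that then, for $\tau\le\eta$,
$$\inf_\varphi F_\tau(\varphi)\ge F_\eta(0)-7\big[1+\log(\eta^2/\tau^2)\big]\mathrm{Tr}\,K^{11}. \tag{B4}$$

Let $\pi_i\in[0,1]$ be the eigenvalues of $fKf$. Then $\mathcal E_\eta(f)=\sum_i\pi_i(1-\pi_i)$. Since $\log(1+(e-1)t)\ge t+t(1-t)/6$ on $[0,1]$,
$$F_\eta(f)-F_\eta(0)=\sum_i\log\big(1+(e-1)\pi_i\big)-\sum_lf_l\ge\sum_l\Delta_lf_l+\tfrac16\mathcal E_\eta(f)\ge0 .$$

At any $\varphi$, the off-diagonal entries of the Hessian of $F_\eta$ are minus sums of squared moduli of entries of the rescaled projection. Its rows sum to zero. Hence $F_\eta-F_\eta(0)$ is superadditive on functions that order the links in the same way. An integer-valued $\varphi$ is a constant plus a sum of indicators of nested sets, so $F_\eta(\varphi)\ge F_\eta(0)$ for such $\varphi$. For real $\varphi$, termwise comparison gives $F_{\sqrt e\eta}(\varphi)\ge F_\eta(\lfloor\varphi\rfloor)$.

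The function $F_\tau(\varphi)$ is jointly convex in $(\log\tau^2,\varphi)$, so its infimum over $\varphi$ is convex in $\log\tau^2$. We have just shown that this infimum is at least $F_\eta(0)$ at $\tau=\sqrt e\,\eta$. At $\tau=e\eta$ it is at most $F_{e\eta}(0)\le F_\eta(0)+7\,\mathrm{Tr}K^{11}$. Linear extrapolation gives (B4).

**4. Local conditions that imply the criterion.** Write $\mathcal M$ as its $\omega$-term plus a sum of link contributions $\mathcal M_l$. Let $\varsigma_l$ equal $\mp\frac12$ at the start and end of $l$, and define
$$j_l=\tfrac12\mathrm{Tr}\big(\{\varsigma_l\tau_z,\mathcal M_l\}G\big).$$
For any site function $\chi$, we have $\mathrm{Tr}(\{\chi\tau_z,\mathcal M\}G)=2\,\mathrm{Tr}(\chi\tau_z)=0$. On link $l$, $\chi=(B\chi)_l+(\nabla\chi)_l\varsigma_l$. Therefore
$$\sum_l\Delta_l(B\chi)_l=-\sum_lj_l(\nabla\chi)_l. \tag{B5}$$
Inversion through the midpoint of $l$ reverses $\varsigma_l$, so $\langle j_l\rangle=0$.

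Let $K^1$ be the block $K^{11}$ at regulator $\eta_1$, and let $K^0$ be its value at $u=0$. Put $R=1/\eta_1$ and $R'=\sigma^{-\kappa/8}R$. Consider the conditions
$$|\Delta_l|\le\eta\sigma^{b/2},\quad|j_l|\le\sigma^{b/2},\quad K^{11}_{ll}\le C\eta,\quad\sum_{|l'-l|\le R'}|K^1_{ll'}-K^0_{ll'}|^2\le\eta_1\sigma^{\kappa/2}. \tag{B6}$$
By Proposition 1, (14) and (A3), they fail at a given link with probability smaller than any power of $\sigma$. We claim that if they hold at every link, even with the right sides tripled, then (B3) holds.

Regard $f$ as $d$ site functions $f_\mu$, and define
$$\mathcal D=\sum_\mu\int_k\min(1,R^2|k|^2)|\hat f_\mu|^2+\sum_{\mu,\mu'}\|f_\mu-f_{\mu'}\|_2^2 .$$
Plancherel's theorem gives
$$\|f_\mu-f_{\mu'}(\cdot+n)\|_2^2\le C(1+|n|/R)^2\,\mathcal D. \tag{B7}$$
For an indicator, the left side also equals the $\ell^1$ norm. Let $\chi$ be a smooth average of $f$ on the scale $R$. Then $\|f-B\chi\|_1\le C\mathcal D$ and $\|\nabla\chi\|_1\le C\mathcal D/R$. From (B5) and (B6),
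$$\Big|\sum_l\Delta_lf_l\Big|\le C\sigma^{b/2}\eta_1\mathcal D. \tag{B8}$$

To bound $\mathcal E_\eta$ from below, we first show that
$$\sum_{l,l'}|K^0_{ll'}|^2(f_l-f_{l'})^2\ge c\,\eta_1\mathcal D. \tag{B9}$$
The symbol $K^0_{\mu\mu}(p)$ is at most $C\eta_1^2/[(\epsilon-E)^2+\eta_1^2]$, and is at least $c\beta_\mu$ within distance $\eta_1$ of the shell. The $\mu\mu$ block contributes $\int_k|\hat f_\mu|^2\phi(k)^2$, where $\phi(k)=\|K^0_{\mu\mu}(\cdot+k)-K^0_{\mu\mu}\|_2$. Now
$$\epsilon(p+k)-\epsilon(p)=2\sum_\mu\big[\cos p_\mu(1-\cos k_\mu)+\sin p_\mu\sin k_\mu\big].$$
By reflection symmetry, its mean square on the shell is at least
$$c\sum_\mu\sin^2k_\mu+(1-E/2d)^2\epsilon(k)^2\ge c|k|^2 .$$
It is also bounded by $C|k|$. Its modulus therefore exceeds $c|k|$ on a fixed fraction of the shell, on which we may also require $\beta_\mu\ge c$. Thickening this set by $\eta_1$ gives $\phi(k)^2\ge c\eta_1$ whenever $|k|\ge C\eta_1$. Since $\phi(nk)\le n\phi(k)$, it follows that $\phi(k)^2\ge c\eta_1\min(1,R^2|k|^2)$ for all $k$.

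The off-diagonal blocks satisfy $\|K^0_{\mu\mu'}\|_2^2\ge c\eta_1$ and $\|K^0_{\mu\mu'}(\cdot+k)-K^0_{\mu\mu'}\|_2^2\le C\eta_1\min(1,R^2|k|^2)$. The triangle inequality through $f_{\mu'}(\cdot+n)$ then controls $\|f_\mu-f_{\mu'}\|_2^2$. This proves (B9).

The symbol of $K^0$ is analytic in a strip of width $c\eta_1$. By (B7), pairs with $|l-l'|>R'$ are therefore negligible in (B9). For the other pairs, use $|K^1|^2\ge\frac12|K^0|^2-|K^1-K^0|^2$. In the error term, bound $f_l-f_{l'}$ through an intermediate link and average over its position within distance $R'$. By (B6) and (B7), the error is at most
$$C\eta_1\sigma^{\kappa/2}(R'/R)^2\mathcal D=o(\eta_1)\,\mathcal D .$$
Thus $\mathcal E_{\eta_1}(f)\ge c\eta_1\mathcal D$.

Finally, orthonormal frames for the graph and its complement give
$$\mathcal E_\eta(f)=\eta^2\big\|(1+\eta^2XX^\dagger)^{-1/2}[f,X](1+\eta^2X^\dagger X)^{-1/2}\big\|_{\rm HS}^2 .$$
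So $\mathcal E_\eta/\eta^2$ decreases with $\eta$, and $\mathcal E_\eta(f)\ge c\sigma^{4\kappa}\eta_1\mathcal D$. Comparison with (B8) proves (B3).

Let $\Psi=\log|\det\mathcal M|-\Phi$. Combining (B2), at $\delta=\sigma^3$, with (B4), we conclude that
$$\Psi\le CN\eta\log(1/\sigma)\quad\text{whenever the tripled conditions (B6) hold at every link.} \tag{B10}$$

**5. Infinite volume.** In a large system, (B6) typically fails somewhere. It is enough that it can hold everywhere with probability not too small.

Define $u'$ by replacing $\Pi$ in (2) with $1-(1-\nabla\nabla^T/4d)^n$. This Gaussian field has dependence of range $O(n)$, and covariance between $c\sigma^2$ and $C\sigma^2$. Also $\langle(u_l-u_l')^2\rangle\le Cn^{-d/2}$. We take $n$ to be a large fixed power of $1/\sigma$.

Let $u^l$ equal $u'$ within distance $\sigma^{-7}$ of $l$, and zero elsewhere. Call $l$ bad if $\|u^l\|_\infty>1$, or if $u^l$ violates (B6) at $l$ with the right sides doubled.

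For any field bounded by one, the identity $G=G^0-G^0\mathcal VG^0+G^0\mathcal VG\mathcal VG^0$ gives $\|G\|\le C\eta^{-3}$. The Combes–Thomas estimate [18] then gives $|G_{s's}|\le C\eta^{-3}e^{-c\eta^3|s-s'|}$. The same holds for $G_1$. For $s$ at an end of $l$, the resolvent identity gives
$$|G_{s's}[u]-G_{s's}[u^l]|\le\|G[u]^\dagger\delta_{s'}\|\;\|\mathcal V[u-u^l]\,G[u^l]\delta_s\| .$$
By (A3) and our choice of $n$, this is $\prec$ any prescribed power of $\sigma$ on the event $\|u^l\|_\infty\le1$. Only polynomially many entries occur in (B6). So a link is bad with probability smaller than any power of $\sigma$.

If no link is bad, then $\|u'\|_\infty\le1$. The same resolvent identity, with $u'$ in place of $u$, shows that $u'$ satisfies the tripled conditions everywhere.

The Lovász local lemma [19] states the following. If each of $M$ events has probability at most $x(1-x)^D$ and is independent of the family of all but $D$ others, then none occurs with probability at least $(1-x)^M$. Here $D$ is polynomial in $1/\sigma$, so we may take $x=\sigma^{19}$. Hence $u'$ satisfies the bound in (B10) with probability at least $(1-\sigma^{19})^{dN}$.

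On the other hand, $|\partial\Psi/\partial u_l|\le2\sigma^{-7}$. Gaussian concentration [16] gives
$$\mathrm{Prob}\big[\Psi(u')\le\langle\Psi(u')\rangle-\sigma^3N\big]\le e^{-c\sigma^{18}N}.$$
This probability is the smaller of the two, so $\langle\Psi(u')\rangle\le CN\eta\log(1/\sigma)$. The same derivative bound gives $|\langle\Psi(u)-\Psi(u')\rangle|\le\sigma^3N$. Adding (B1) proves (10). $\square$

## References

1. J. T. Chalker and Z. J. Wang, Phys. Rev. Lett. **79**, 1797 (1997).
2. J. T. Chalker and Z. J. Wang, arXiv:cond-mat/9906299.
3. J. Feinberg and A. Zee, Nucl. Phys. B **504**, 579 (1997).
4. A. V. Izyumov and B. D. Simons, arXiv:cond-mat/9910163.
5. W. Tarnowski, D. Chruściński, S. Denisov and K. Życzkowski, arXiv:2612.42745, Appendix C.
6. I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett. **80**, 2897 (1998).
7. Y. Han, arXiv:2609.01295.
8. Y. Han and Z. Song, arXiv:2611.25547.
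9. L. Erdős, T. Krüger and D. Renfrew, arXiv:1908.05178.
10. A. Black, R. Drogin and F. Hernández, arXiv:2506.06468.
11. L. Gurvits, Electron. J. Combin. **15**, R66 (2008).
12. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
13. K. Murota, *Discrete Convex Analysis* (SIAM, 2003).
14. E. M. Stein, *Harmonic Analysis* (Princeton, 1993).
15. G. Pisier, *Introduction to Operator Space Theory* (Cambridge, 2003), Sec. 9.8.
16. G. Pisier, in *Probability and Analysis*, Lecture Notes in Mathematics 1206 (Springer, 1986).
17. D. G. Wagner, Bull. Amer. Math. Soc. **48**, 53 (2011).
18. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
19. N. Alon and J. H. Spencer, *The Probabilistic Method* (Wiley), Ch. 5.
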